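\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{plainsl}{}{}{}{}{\slshape}{:}{ }{}
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\EP}{\operatorname{EP}}

\begin{document}
\begin{center}
\textbf{\Large Subfields and the Weight Hierarchy of\\[2pt] Irreducible Cyclic Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

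\noindent\textbf{Abstract}-The generalized Hamming weights of a $k$-dimensional irreducible cyclic code over $\F_q$ are governed by the intersections of subspaces of $\F_{q^k}$ with a multiplicative subgroup of index $N$. We prove a bound for multiplicative character sums over $j$-dimensional subspaces which is nontrivial as soon as $q$ is large in terms of the ratio $k/j$ alone. It shows that the extremal subspaces lie in cosets of subfields. For $q$ above an explicit function of $N$, and with no bound on $k$, we obtain the whole weight hierarchy for $N=4$, for all semiprimitive codes with $N$ a power of $2$, and for a further semiprimitive family. An example shows that the condition on $q$ cannot be omitted.

\medskip
\noindent\textbf{keywords}-generalized Hamming weight, irreducible cyclic code, character sum, hyperplane arrangement.

\section{Introduction}

Let $C$ be an $[n,k]$ linear code over $\F_q$, where $q$ is a power of a prime $p$. The support of a subcode is the set of positions in which at least one of its words is nonzero. The $r$-th generalized Hamming weight (GHW) $d_r(C)$ is the least size of the support of an $r$-dimensional subcode, and $d_1(C),\ldots,d_k(C)$ form the weight hierarchy of $C$. These numbers have been computed for many codes since the work of Wei \cite{Wei}.

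Let $C$ be an irreducible cyclic code, $Q=q^k=en+1$ and $N=(e,\frac{Q-1}{q-1})$. Yang, Li, Feng and Lin \cite{YLFL}, who write $e'$ for $N$, proved that $d_r(C)=n-\frac Ne M_{k-r}$. Here $M_j$ is the largest number of nonzero $N$-th powers in a $j$-dimensional $\F_q$-subspace of $\F_Q$. They deduced the hierarchy for $N\le2$. The code is semiprimitive if $N\ge3$ and $p^t\equiv-1\pmod N$ for some $t\ge1$, and then $Q=p^{2ts}$ for the least such $t$. For $s$ odd and $k$ even the hierarchy is known. This is due to Helleseth and Kumar \cite{HK} for $q=2$ (see also \cite{vdV}), to \cite{YLFL} for odd $N$, and to Li \cite{Li} in general. For $s$ even these papers give only the two ends of the hierarchy.

The missing weights depend on character sums over subspaces of dimension $j\le k/2$. For these the classical bound $\sqrt Q$ says nothing. Reis \cite{Reis}, using an estimate of Katz \cite{Katz89}, obtained the bound $kq^{j-1/2}$, which Asgarli and Yip \cite{AY} applied to cliques in Paley-type graphs. That bound is trivial once $k\ge\sqrt q$, so it reaches only finitely many $k$ over a given alphabet.

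In this paper we replace the factor $k$ by a function of $k/j$. Put
\[
\Delta(x)=400\,x\,(\log_2 4x)^2\qquad(x\ge1).
\]
We prove (Theorem \ref{thm:sum}) that
\[
\Big|\sum_{x\in H}\chi(x)\Big|\le \Delta(k/j)\,q^{j-1/2}
\]
for every $j$-dimensional affine subspace $H$ of $\F_Q$ which does not lie in a multiplicative coset of a subfield on which $\chi$ is trivial. Outside a few such cosets the saving is exponential in $j$. This has the following consequences.
\begin{itemize}
\item[(1)] For every irreducible cyclic code with $q\ge N^2\Delta(k/j)^2$, the maximum $M_j$ is attained in a subfield of a specified kind. We also obtain the main term of $d_r(C)$, and the exact range of validity of the formula in \cite[Theorem 3.4]{YLFL} for large $q$ (Theorem \ref{thm:general}, Corollary \ref{cor:range}).
\item[(2)] For $N=4$ and $q\ge2^{34}$ we determine the whole hierarchy, whether or not the code is semiprimitive (Theorem \ref{thm:four}).
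\item[(3)] For semiprimitive codes and large $q$ we give a closed lower bound for each $d_r(C)$ and decide exactly when it is attained (Theorem \ref{thm:semi}). For $q\ge N^2\Delta(N)^2$ this gives the whole hierarchy if $N$ is a power of $2$. It also extends \cite[Corollary 4.4]{YLFL} from odd $s$ and $N$ to all $s$ whose $2$-part divides $N$ (Theorem \ref{thm:complete}).
\end{itemize}
The resulting formulas are not valid for every $q$: they fail for $q=3$, $k=8$, $N=4$ (Example \ref{ex}).

The character sum is estimated by showing that many cohomology groups vanish and that the others have at most exponential dimension. This strategy is familiar over function fields, see for instance Sawin \cite{Sawin} and Ma \cite{Ma}. Our vanishing theorem concerns hyperplane arrangements. Its proof borrows from Cohen, Dimca and Orlik \cite{CDO} the idea of working along one hyperplane with nontrivial monodromy, but it needs no nonresonance hypothesis.

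Section 2 collects the known facts that we use. Section 3 contains the character sum estimate and the results valid for all irreducible cyclic codes. Section 4 treats $N=4$ and the semiprimitive case, and Section 5 says what remains open.

\section{Preliminaries}

\subsection{Gauss sums}

Let $F$ be a finite field of characteristic $p$ with canonical additive character $\psi$. For a multiplicative character $\chi$ we put $\chi(0)=0$ and $G(\chi)=\sum_{x\in F}\chi(x)\psi(x)$. If $\chi\neq1$, then $|G(\chi)|=\sqrt{|F|}$ and $G(\overline\chi)=\chi(-1)\overline{G(\chi)}$. For a subgroup $A$ of index $N'$ in $F^*$ and $y\in F^*$, put
\begin{equation}\label{eq:w}
w_A(y)=1+N'\sum_{x\in A}\psi(xy)=\sum_{\chi\ne1,\ \chi(A)=1}G(\chi)\overline\chi(y).
\end{equation}

\begin{lemma}\label{lem:quad}
(\cite[Theorem 11.5.4]{BEW}) If $p$ is odd, $4$ divides $[F:\F_p]$ and $\eta$ is the quadratic character, then $G(\eta)=-\sqrt{|F|}$.
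\end{lemma}

\begin{lemma}\label{lem:uniform}
(\cite{BMW}, \cite[Sections 11.5, 11.6]{BEW}) Suppose that $N'\ge2$, that $-1$ is a power of $p$ modulo $N'$, and that $|F|$ is a square. (The last condition is automatic for $N'\ge3$.)
\begin{itemize}
\item[(a)] If $\sqrt{|F|}\equiv-1\pmod{N'}$, then $w_A=(N'-1)\sqrt{|F|}$ on one coset of $A$, and $w_A=-\sqrt{|F|}$ on the others.
\item[(b)] Otherwise $w_A=-(N'-1)\sqrt{|F|}$ on $A$, and $w_A=\sqrt{|F|}$ on the other cosets.
\end{itemize}
\end{lemma}

\subsection{\'Etale cohomology}

Varieties are over $\Fbar$ unless we say otherwise. Sheaves are constructible $\overline{\mathbb Q}_\ell$-sheaves for a fixed prime $\ell\neq p$, and we identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

\begin{lemma}\label{lem:psi}
(\cite[Exp.\ I, XIII]{SGA7}, \cite[Section 4]{Ill94}) Let $z:Y\to\A^1$ be a morphism and $\cF$ a sheaf on $Y$. Let $R\Psi\cF$ be the complex of nearby cycles on $z^{-1}(0)$, with its action of the inertia group $I$ at $0$.
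\begin{itemize}
\item[(1)] $R\Psi$ commutes with proper direct images. In particular, if $z$ is proper, the geometric generic stalk of $R^bz_*\cF$ is the $I$-module $H^b(z^{-1}(0),R\Psi\cF)$.
\item[(2)] $R\Psi(\mathcal E\otimes\cF)=\mathcal E\otimes R\Psi\cF$ if $\mathcal E$ is lisse on $Y$. For any sheaf $\cG$ on a variety $Y'$ we have $R\Psi(\cF\boxtimes\cG)=R\Psi\cF\boxtimes\cG$ on $z^{-1}(0)\times Y'$.
\item[(3)] $R^i\Psi\cF=0$ if $i$ exceeds the dimension of the generic fibre of $z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:lef}
Let $U$ be a nonempty affine open subset of $\A^h$, and let $\cL$ be a lisse sheaf on $U$ of rank one and of finite order prime to $p$.
\begin{itemize}
\item[(1)] $H^i(U,\cL^\vee)$ is dual to $H_c^{2h-i}(U,\cL)$, and it vanishes for $i>h$.
\item[(2)] (\cite[Corollary 3.4.1]{Katz93}) For a general hyperplane $P$, the map $H^i(U,\cL)\to H^i(U\cap P,\cL)$ is bijective for $i<h-1$ and injective for $i=h-1$.
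\item[(3)] (\cite{Ill81}) The Euler characteristic of $\cL$ equals the Euler characteristic $\EP(U)$ of $U$, with or without compact supports.
\item[(4)] (Trace formula and \cite[Th\'eor\`eme 3.3.1]{Del}) If $U$ and $\cL$ are defined over $\F_q$ and the Frobenius traces of $\cL$ are roots of unity, then their sum over $U(\F_q)$ has absolute value at most $\sum_b q^{b/2}\dim H^b_c(U,\cL)$.
\end{itemize}
\end{lemma}

\section{General Results}

The following notation is kept to the end of the paper.
\begin{itemize}
\item[(A)] $q=p^l$, $(n,q)=1$, $k$ is the order of $q$ modulo $n$, $Q=q^k=en+1$ and $\F_Q^*=\langle\theta\rangle$.
\item[(B)] $C$ is the $[n,k]$ code with words $(\mathrm{Tr}_{\F_Q/\F_q}(\beta\theta^{ei}))_{0\le i<n}$, $\beta\in\F_Q$.
\item[(C)] $N=(e,\frac{Q-1}{q-1})$ and $D=\langle\theta^N\rangle$, so that $\F_q^*\subseteq D$. The character $\varphi$ of $\F_Q^*$ has order $N$, and $w=w_D$.
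\item[(D)] Subspaces of $\F_Q$ are $\F_q$-subspaces, subfields contain $\F_q$, and $\deg F=[F:\F_q]$.
\item[(E)] For a subfield $F$, put $\nu(F)=(N,\frac{Q-1}{|F|-1})$. This is the number of powers of $\varphi$ that are trivial on $F^*$, and $D\cap F$ has index $N/\nu(F)$ in $F^*$. We write $m$ for the largest degree of a subfield with $F^*\subseteq D$, that is, with $\nu(F)=N$.
\item[(F)] For $1\le j\le k$, let $\nu_j$ be the maximum of $\nu(F)$ over $\deg F\ge j$, and let $\mathcal S_j$ be the set of subfields with $\deg F\ge j$ and $\nu(F)=\nu_j$. Put $\delta_j=\Delta(k/j)/\sqrt q$.
\item[(G)] $M_j(F)$ is the maximum of $|H\cap D|$ over the $j$-dimensional subspaces $H$ of $F$, and $M_j=M_j(\F_Q)$.
\end{itemize}

We start from the two formulas of \cite[Theorem 3.1]{YLFL}, which we need in subfields too.

\begin{lemma}\label{lem:formula}
We have $d_r(C)=n-\frac NeM_{k-r}$. If $F$ is a subfield of degree $K$, $N'=N/\nu(F)$ and $0\le j\le K$, then
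\begin{equation}\label{eq:dual}
N'M_j(F)=q^j-1+q^{j-K}\max_{H\subseteq F,\ \dim H=K-j}\ \sum_{y\in H\setminus\{0\}}w_{D\cap F}(y).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is \cite[(3.4)]{YLFL}. For the second, let $H^\perp$ be the dual of $H$ under the trace form of $F$. Then $|H^\perp\cap D|=|H|^{-1}\sum_{y\in H}\sum_{x\in D\cap F}\psi(xy)$, and we apply \eqref{eq:w}.
\end{proof}

\subsection{A vanishing theorem}

Let $\A$ be an affine space of dimension $h$ over $\Fbar$. Fix affine functions $\lambda_1,\ldots,\lambda_k$ on $\A$, positive integers $a_1,\ldots,a_k$, and a Kummer sheaf $\cK$ on $\mathbb G_m$ of order $R$ prime to $p$. For a nonempty affine subspace $X$ of $\A$ put
\[
f_X=\prod_{\lambda_i|_X\text{ nonconstant}}(\lambda_i|_X)^{a_i},\qquad X^\circ=\{f_X\neq0\},\qquad \cL_X=f_X^*\cK\ \text{ on }X^\circ .
\]
Call $X$ \emph{trivial} if $f_X$ is an $R$-th power. Points are trivial. Let $c(X)$ be the least codimension in $X$ of a trivial affine subspace of $X$. Clearly
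\begin{equation}\label{eq:c}
c(X)\ge c(\A)-\operatorname{codim}X .
\end{equation}

\begin{proposition}\label{prop:van}
The group $H_c^{2h-i}(\A^\circ,\cL_\A)$ vanishes for $i<c(\A)/2$, and it has dimension at most $\binom ki$ for every $i\ge0$.
\end{proposition}

\begin{proof}
Put $c=c(\A)$. We prove the vanishing by induction on $h$. It is clear if $c=0$. If $c\ge1$, some hyperplane $Z$ has multiplicity $a\not\equiv0\pmod R$ in $f_\A$. Choose coordinates $z,x_1,\ldots,x_{h-1}$ with $Z=\{z=0\}$. Let $\cF$ be the extension of $\cL_\A$ by zero to $\A^1\times\mathbb P^{h-1}$, and put $\cG^b=R^bz_*\cF$. The Leray spectral sequence has terms $H^{b'}_c(\A^1,\cG^b)$ with $0\le b'\le2$. We must show that they vanish for $b+b'>2h-c/2$.

The induction hypothesis for the fibres of $z$, with \eqref{eq:c}, gives $\cG^b=0$ for $b>2h-2-(c-1)/2$. This settles $b'\le1$. The group $H^2_c(\A^1,\cG^b)$ is a twist of the coinvariants of the geometric generic stalk of $\cG^b$. So it suffices to prove that
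\begin{equation}\label{eq:claim}
\text{\parbox{0.8\textwidth}{for $b>2h-2-c/2$, the inertia group $I$ at $0$ acts on the generic stalk of $\cG^b$ through a nontrivial scalar character.}}
\end{equation}

\emph{Step 1: $R\Psi\cF$ vanishes at infinity.} Let $P\in\mathbb P^{h-1}$ be a point at infinity. After a linear change of the $x_i$, it is the origin of the chart $y_1=1/x_1$, $y_i=x_i/x_1$ $(i\ge2)$. Each $y_1\lambda_i$ is either a unit near $(0,P)$, or a homogeneous linear form in $y$ with coefficients in $\Fbar[z]$. Hence, near $(0,P)$, $\cF$ is the tensor product of a lisse sheaf and a sheaf $\cF'$ on $\A^1\times\A^{h-1}$ of the following kind. It is the pull-back of $\cK$ by a product of integral powers of $y_1$ and of these linear forms, extended by zero across the zeros of $y_1$ and of the forms.

Let $\beta$ be the blow-up of $\{y=0\}$. Since $\cF'$ vanishes on the centre, $\cF'=R\beta_*\beta^*\cF'$. Each standard chart of the blow-up is a product $Y\times\A^1$, where $z$ is a function on $Y$ and the exceptional divisor is $Y\times\{0\}$. By homogeneity in $y$, on this chart $\beta^*\cF'=\cF''\boxtimes\cK'$, where $\cK'$ is a power of $\cK$ extended by zero at $0$. By Lemma \ref{lem:psi}(2), $R\Psi\beta^*\cF'$ vanishes on the exceptional divisor. By Lemma \ref{lem:psi}(1), $R\Psi\cF'$ vanishes at $(0,P)$, and so does $R\Psi\cF$. Therefore the generic stalk of $\cG^b$ is $H^b_c(Z,R\Psi\cF)$.

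\emph{Step 2: the strata of $Z$.} Let $X$ run over $Z$ and its nonempty intersections with families of hyperplanes $\{\lambda_i=0\}$. The sets $X^\circ$ partition $Z$. Let $X$ have codimension $u$ in $\A$, and write $\A=\A^u\times X$. The function $z$ and the $\lambda_i$ that vanish on $X$ are functions on $\A^u$. So near $X^\circ$ the sheaf $\cF$ is the tensor product of a sheaf pulled back from $\A^u$ and a lisse sheaf that restricts to $\cL_X$. By Lemma \ref{lem:psi}(2) and (3), the restriction of $R^i\Psi\cF$ to $X^\circ$ is a direct sum of copies of $\cL_X$, and it is zero for $i>u-1$. By induction and \eqref{eq:c}, $H^b_c(X^\circ,R\Psi\cF)=0$ for
\[
b>(u-1)+2(h-u)-\frac{c-u}2=2h-1-\frac u2-\frac c2 .
\]
If $X\ne Z$, then $u\ge2$ and the right side is at most $2h-2-c/2$. Hence, for $b>2h-2-c/2$, the $I$-equivariant map
\[
H^b_c(Z^\circ,R\Psi\cF)\longrightarrow H^b_c(Z,R\Psi\cF)
\]
is onto. On $Z^\circ$ the complex $R\Psi\cF$ is $\cL_Z$, with $I$ acting through the character of $\cK^{\otimes a}$. This character is nontrivial, which proves \eqref{eq:claim} and the vanishing.

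The dimension bound follows by the slicing argument of Katz \cite{Katz01}. Cut $\A^\circ$ by successive general hyperplanes to get $U_h=\A^\circ\supset U_{h-1}\supset\cdots\supset U_0$, and put $U_{-1}=\emptyset$. Write $b_i(U)=\dim H^i(U,\cL_\A^\vee)$. For $0\le i\le h$, Lemma \ref{lem:lef}(1)--(3) gives
\[
(-1)^i\big(\EP(U_i)-\EP(U_{i-1})\big)=b_i(U_i)+b_{i-1}(U_{i-1})-b_{i-1}(U_i)\ge b_i(U_i)\ge b_i(U_h).
\]
By inclusion and exclusion, $\EP(U_i)-\EP(U_{i-1})$ is the sum of $(-1)^{|S|}$ over the sets $S$ of hyperplanes of the arrangement whose intersection is nonempty of codimension $i$. By Whitney's broken circuit theorem \cite[Chapter 3]{OT}, the absolute value of this sum counts certain $i$-element sets of hyperplanes. So it is at most $\binom ki$. Lemma \ref{lem:lef}(1) completes the proof.
\end{proof}

\subsection{Character sums over subspaces}

The next lemma will show that trivial subspaces have large codimension in the arrangements we need.

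\begin{lemma}\label{lem:iso}
Let $H$ be a subspace of $\F_Q$ of dimension $j\ge1$, and let $\Lambda=\log_2(4k/j)$. There are a subfield $F_0$ of degree $K\ge j/2$, a nonzero subspace $H_0\subseteq F_0$ and $a\in\F_Q^*$, with $aH_0\subseteq H$, such that the following holds. Let $\beta_1,\ldots,\beta_h$ be a basis of $H_0$, and put
\[
\xi_i=\beta_1^{q^i}X_1+\cdots+\beta_h^{q^i}X_h\qquad(i\in\mathbb Z/K).
\]
For every linear subspace $W\subseteq\Fbar^{\,h}$ of codimension at most $j/(32\Lambda^2)$, there is an $i$ such that $\xi_i|_W\ne0$ and no $\xi_{i'}|_W$ with $i'\ne i$ is a nonzero multiple of $\xi_i|_W$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $F_0$.} Put $\rho=j/(2\Lambda)$ and start with $(F_0,H_0)=(\F_Q,H)$. As long as there are a proper subfield $F'$ of $F_0$ and $a'\in F_0^*$ with $\dim(H_0\cap a'F')>\dim H_0-\rho$, replace $(F_0,H_0)$ by $(F',a'^{-1}H_0\cap F')$. After $u\le\Lambda$ steps we have $j/2\le\dim H_0\le k/2^u$, which forces $u\le\Lambda-1$. So the process stops after at most $\Lambda-1$ steps. At the end
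\[
K\ge h\ge j/2\ge2\rho,\qquad K/h\le k/j,
\]
and every coset of a proper subfield of $F_0$ meets $H_0$ in codimension at least $\rho$.

\emph{Step 2: conjugates of a form.} Let $V$ be the space of linear forms in $X_1,\ldots,X_h$ over $\Fbar$. Let $\sigma$ raise coefficients to the $q$-th power, so that $\sigma\xi_i=\xi_{i+1}$. For $0\neq g\in V$, let $\rk g$ be the dimension of the span of the forms $\sigma^ug$, $u\in\mathbb Z$. This span is $\sigma$-stable, so it has a basis over $\F_q$. Hence $\rk g$ is the codimension of the zero set of $g$ in $\F_q^h$. In particular $\rk\xi_i=h$. For $i\ne i'$ and $\gamma\ne0$, the solutions of $x^{q^i}=\gamma x^{q^{i'}}$ in $F_0$ are zero or lie in one coset of a proper subfield. Therefore $\xi_i-\gamma\xi_{i'}$ is nonzero and has rank at least $\rho$.

Any $\rk g$ consecutive forms $\sigma^ug$ are linearly independent, because the first dependence among $g,\sigma g,\ldots$ produces a $\sigma$-stable span. So for every subspace $E$ of $V$,
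\begin{equation}\label{eq:window}
\text{the periodic set }\{u\in\mathbb Z:\sigma^ug\in E\}\text{ has density at most }\dim E/\rk g .
\end{equation}

\emph{Step 3: a potential.} Given $E\subseteq V$, divide the indices $i$ with $\xi_i\notin E$ into classes, according to proportionality of the $\xi_i$ modulo $E$. Let $s_E(i)$ be the size of the class of $i$, and put $s_E(i)=\infty$ if $\xi_i\in E$. These numbers do not decrease when $E$ grows. With $L=8K/h$, define
\[
P(E)=\sum_{i\in\mathbb Z/K}\log_2\min\{s_E(i),2L\}.
\]
Then $0\le P(E)\le K\log_2(16k/j)\le2\Lambda K$.

Suppose the conclusion fails for some $W$, and let $E_0$ be its annihilator. Then $\dim E_0\le\rho/(16\Lambda)$ and $s_{E_0}(i)\ge2$ for all $i$. Permute each class of $E_0$ cyclically, and fix the indices with $\xi_i\in E_0$. This gives a permutation $\pi$ and forms
\[
g_i=\xi_i-\gamma_i\xi_{\pi(i)}\in E_0,
\]
where $\gamma_i=0$ if $\pi(i)=i$ and $\gamma_i\neq0$ otherwise. All $g_i$ have rank at least $\rho$. We claim that
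\begin{equation}\label{eq:step}
\text{if }\dim E\le\rho/4,\text{ then }P(E+\sigma^uE_0)\ge P(E)+K/2\text{ for some }u .
\end{equation}
Starting from $E=0$, the claim can be applied $\lfloor4\Lambda\rfloor+1$ times. This gives $P>2\Lambda K$, a contradiction. So it remains to prove \eqref{eq:step}.

The forms $\xi_i$ with $s_E(i)>L$ span a space of dimension at most $\dim E+K/L\le h/4$. By \eqref{eq:window} for $g=\xi_0$, there are at most $K/4$ such indices. By \eqref{eq:window} for the $g_i$ and averaging, there is a $u$ such that $\sigma^ug_i\in E$ for at most $K/4$ indices $i$. Put $E'=E+\sigma^uE_0$ and write
\[
\sigma^ug_{i-u}=\xi_i-\gamma_i'\xi_{\pi'(i)}\in E',
\]
where $\pi'(i)=\pi(i-u)+u$ is a permutation. Call $i$ good if $s_E(i)\le L$ and this form is not in $E$. At least $K/2$ indices are good.

Let $J$ be a class of $E$ with $|J|\le L$, and let it contain $f|J|$ good indices. If the forms indexed by $J$ lie in $E'$, then each term of $P$ indexed by $J$ increases by at least $1\ge f$. Suppose they do not, and let $i\in J$ be good. Then $\gamma_i'\ne0$, and $\pi'(i)$ lies in the class of $i$ for $E'$. Moreover $\pi'(i)\notin J$. Otherwise $\xi_i-\gamma_i'\xi_{\pi'(i)}$ would be a nonzero multiple of $\xi_i$ modulo $E$, and $\xi_i$ would lie in $E'$. Since $\pi'$ is injective, $J$ is contained in a class of $E'$ of size at least $(1+f)|J|$. So each term indexed by $J$ increases by at least $\log_2(1+f)\ge f$. Summing over $J$ gives \eqref{eq:step}.
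\end{proof}

\begin{theorem}\label{thm:sum}
Let $\mathcal H$ be an affine subspace of $\F_Q$ of dimension $j\ge1$, and put $\mu=\lceil j/(64(\log_2(4k/j))^2)\rceil$. There are $a\in\F_Q^*$ and a subfield $F_0$ of degree at least $j/2$ such that the following holds for every multiplicative character $\chi$ of $\F_Q$.
\begin{itemize}
\item[(1)] Let $\Omega$ be the union of the sets $aF$, over the subfields $F\supseteq F_0$ with $\chi(F^*)=1$. Then
\[
\Big|\sum_{x\in\mathcal H\setminus\Omega}\chi(x)\Big|\le\delta_j^{\,\mu}\,q^j .
\]
\item[(2)] If $\mathcal H$ is not contained in any set $bF$ with $b\in\F_Q^*$ and $\chi(F^*)=1$, then
\[
\Big|\sum_{x\in\mathcal H}\chi(x)\Big|\le\delta_j\,q^j .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\delta_j\le1$. Apply Lemma \ref{lem:iso} to the direction space of $\mathcal H$ and keep its notation. After multiplying $\mathcal H$ by $a^{-1}$ we may assume $a=1$. Then $\mathcal H\setminus\Omega$ is a disjoint union of cosets $y+H_0$, and for each of them $\chi$ is nontrivial on $F_0(y)^*$. Fix such a coset, and let $K'=\deg F_0(y)$.

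Let $T$ be the Weil restriction of $\mathbb G_m$ from $\F_Q$ to $\F_q$. The Lang covering of $T$ gives a rank one sheaf on $T$ with trace function $\chi$ on $T(\F_q)=\F_Q^*$. Over $\Fbar$, the torus $T$ has coordinates $z_i$ $(i\in\mathbb Z/k)$ with $z_i(x)=x^{q^i}$ for $x\in\F_Q^*$. The Lang covering is $z_i=u_{i-1}^q/u_i$, so that
\[
u_0^{Q-1}=\prod_{i=1}^kz_i^{q^{k-i}},
\]
and $\F_Q^*$ acts on $u_0$ by multiplication. So the sheaf is geometrically the pull-back, by this product, of a Kummer sheaf whose order $R$ is the order of $\chi$. On the affine space $\A$ with $\A(\F_q)=y+H_0$, we are therefore in the setting of Proposition \ref{prop:van}, with
\[
\lambda_i=y^{q^i}+\xi_i,\qquad a_i=q^{k-i}\qquad(1\le i\le k).
\]

Let $X$ be an affine subspace of $\A$ of codimension at most $j/(32\Lambda^2)$. Let $i$ be the index given by Lemma \ref{lem:iso} for the direction space of $X$. Then $\lambda_i$ cuts out a hyperplane of $X$. Another $\lambda_{i'}$ cuts out the same hyperplane exactly when $i'\equiv i\pmod K$ and $y^{q^{i'}}=y^{q^i}$, that is, when $i'\equiv i\pmod{K'}$. The multiplicity of this hyperplane in $f_X$ is thus a power of $q$ times $(Q-1)/(q^{K'}-1)$. It is not divisible by $R$, because $\chi$ is nontrivial on $\F_{q^{K'}}^*$. So $X$ is not trivial, and $c(\A)>j/(32\Lambda^2)$.

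For $i\ge\mu$ we have $\binom ki\le(3k/i)^i\le(192\Lambda^2k/j)^i$. Proposition \ref{prop:van} and Lemma \ref{lem:lef}(4) now give
\[
\Big|\sum_{x\in y+H_0}\chi(x)\Big|\le q^h\sum_{i\ge\mu}\binom kiq^{-i/2}\le q^h\sum_{i\ge\mu}(0.48\,\delta_j)^i\le0.93\,\delta_j^{\,\mu}q^h .
\]
Summing over the cosets proves (1), even with the factor $0.93$.

At most $k/K\le2k/j$ subfields contain $F_0$. Under the hypothesis of (2), each of those in $\Omega$ meets $\mathcal H$ in at most $q^{j-1}$ points. Hence $|\mathcal H\cap\Omega|\le(2k/j)q^{j-1}\le\delta_jq^j/800$, and (2) follows.
\end{proof}

\begin{remark}
If $k$ is prime, $j\ge3$ and $\chi\ne1$, then $F_0=\F_Q$ and $\Omega$ is empty. So for any $\alpha>0$ and any fixed $q>\Delta(1/\alpha)^2$, the sum of $\chi$ over every affine subspace of dimension at least $\alpha k$ saves a power of $Q$.
\end{remark}

\subsection{Reduction to subfields}

Let $H$ be a subspace of dimension $j\ge1$, and let $a$ be a nonzero element of $H$. The field $F_H=\F_q(a^{-1}H)$ does not depend on $a$. It is the smallest subfield with a coset containing $H$, and $\deg F_H\ge j$. By Theorem \ref{thm:sum}(2),
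\begin{equation}\label{eq:dich}
\sum_{x\in H}\chi(x)=\chi(a)(q^j-1)\ \text{ if }\chi(F_H^*)=1,\qquad
\Big|\sum_{x\in H}\chi(x)\Big|\le\delta_jq^j\ \text{ otherwise}.
\end{equation}
Put $\iota=1$ if $aF_H$ meets $D$, and $\iota=0$ if not. Summing \eqref{eq:dich} over the powers of $\varphi$ gives
\begin{equation}\label{eq:count}
\big|\,N|H\cap D|-\iota\,\nu(F_H)(q^j-1)\,\big|\le(N-1)\delta_jq^j .
\end{equation}
If $q\ge N^2\Delta(k/j)^2$, the right side is at most $(1-1/N)q^j$, which is less than $q^j-1$.

\begin{theorem}\label{thm:general}
Let $C$ be any irreducible cyclic code, and let $1\le j,r\le k$.
\begin{itemize}
\item[(1)] $0\le e\,(n-d_{k-j}(C))-\nu_j(q^j-1)\le(N-1)\delta_jq^j$.
\item[(2)] If $q\ge N^2\Delta(k/j)^2$, then every $j$-dimensional subspace $H$ with $|H\cap D|=M_j$ lies in $aF$ for some $a\in D$ and $F\in\mathcal S_j$. Hence
\[
d_{k-j}(C)=n-\frac Ne\max_{F\in\mathcal S_j}M_j(F).
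\]
\item[(3)] Let $\Gamma_r$ be the largest mean value of $w$ on a coset $aF^*$ with $\deg F\ge r$. Then
\[
0\le e\,(n-d_r(C))-(q^{k-r}-1)-(1-q^{-r})\Gamma_r\le(N-1)\delta_r\sqrt Q .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:formula}, $e(n-d_{k-j}(C))=NM_j$. Averaging over the $j$-dimensional subspaces of a field in $\mathcal S_j$ gives $NM_j\ge\nu_j(q^j-1)$. The upper bound in (1) follows from \eqref{eq:count}.

Under the hypothesis of (2), a subspace with $\iota\,\nu(F_H)\le\nu_j-1$ has $N|H\cap D|<\nu_j(q^j-1)$ by \eqref{eq:count}, so it is not extremal. An extremal $H$ therefore has $\iota=1$ and $F_H\in\mathcal S_j$. Multiplication by an element of $D$ does not change $|H\cap D|$, and (2) follows.

For (3) we use \eqref{eq:dual} with $F=\F_Q$. Let $\dim H=r$. The terms of \eqref{eq:w} with $\chi(F_H^*)=1$ add up to the mean value of $w$ on $aF_H^*$. So \eqref{eq:dich} gives
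\[
\sum_{y\in H\setminus\{0\}}w(y)\le(q^r-1)\Gamma_r+(N-1)\sqrt Q\,\delta_rq^r .
\]
Averaging over the $r$-dimensional subspaces of a best coset shows that some $H$ has sum at least $(q^r-1)\Gamma_r$.
\end{proof}

Part (1) is intended for $j\le k/2$ and part (3) for $r\le k/2$. We can now show that the range in \cite[Theorem 3.4]{YLFL} is best possible for large $q$.

\begin{corollary}\label{cor:range}
The formula $d_r(C)=n-\frac Ne(q^{k-r}-1)$ holds for $k-m\le r\le k$. If $q\ge N^2\Delta(k/m)^2$, it holds for no other $r$.
\end{corollary}

\begin{proof}
For $j\le m$ we have $M_j=q^j-1$. For $j>m$ we have $\nu_j\le N-1$, and \eqref{eq:count} gives $M_j<q^j-1$.
\end{proof}

\section{Further Results on $d_r(C)$}

By Theorem \ref{thm:general}(2), it remains to compute $M_j(F)$ for $F\in\mathcal S_j$. Let $F$ be a subfield of degree $K$ such that $N'=N/\nu(F)\ge2$ and $-1$ is a power of $p$ modulo $N'$. If $N'=2$, then $K$ is even, because $N'$ divides $(q^K-1)/(q-1)$. So Lemma \ref{lem:uniform} applies to $A=D\cap F$. According to its two cases we define:
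\begin{itemize}
\item[(a)] $\varepsilon(F)=N'-1$, and $m(F)$ is the largest degree of a subfield $F'$ of $F$ with $\nu(F')=N$;
\item[(b)] $\varepsilon(F)=1$, and $m(F)$ is the largest degree of a subfield $F'$ of $F$ with $\nu(F')>\nu(F)$.
\end{itemize}
In both cases put
\[
\Phi_j(F)=\frac1{N'}\Big(q^j-1+\varepsilon(F)\big(q^{K/2}-q^{j-K/2}\big)\Big).
\]

\begin{proposition}\label{prop:top}
For $0\le j\le K$ we have $M_j(F)\le\Phi_j(F)$, with equality if $K-j\le m(F)$. If $q\ge N^2\Delta(k/m)^2$, equality holds for no other $j$.
\end{proposition}

\begin{proof}
The maximum of $w_{D\cap F}$ is $\varepsilon(F)q^{K/2}$, so \eqref{eq:dual} gives the inequality. Put $i=K-j$. By Lemma \ref{lem:uniform} and scaling, equality holds exactly when some $i$-dimensional subspace $H$ of $F$ satisfies
\[
|H\cap D|=q^i-1\ \text{ in case (a)},\qquad |H\cap D|=0\ \text{ in case (b)}.
\]
Let $i\le m(F)$, and let $F'$ be a subfield as in the definition of $m(F)$. In case (a) take $H\subseteq F'$. In case (b) the subgroup $F'^*(D\cap F)$ of $F^*$ is proper, and we take $H\subseteq aF'$ with $a$ outside it. Up to here the argument is that of \cite[Section 4]{YLFL}.

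Now let $i>m(F)$ and $q\ge N^2\Delta(k/m)^2$. The field $F$ meets $\F_{q^m}$ in a field of degree $(K,m)\ge Km/k$, on which $\nu=N$. So $m(F)\ge Km/k$ and $K/i<k/m$. The derivation of \eqref{eq:count} applies with $F$ and $N'$ in place of $\F_Q$ and $N$. For every $i$-dimensional $H\subseteq F$ it gives
\[
\Big|\,N'|H\cap D|-\iota\,\frac{\nu(F_H)}{\nu(F)}(q^i-1)\Big|<q^i-1 .
\]
Here $\deg F_H>m(F)$. In case (a) this means $\nu(F_H)/\nu(F)\le N'-1$, so $|H\cap D|<q^i-1$. In case (b) it means $\nu(F_H)=\nu(F)$. Then $\iota=1$, and so $|H\cap D|>0$.
\end{proof}

\noindent (I) The case $N=4$

\medskip
Here $q$ is odd and $k$ is even. If $k\equiv2\pmod4$, then $4$ divides $q^{k/2}+1$, and the hierarchy is known for every $q$ \cite{Li}. The other case is the following.

\begin{theorem}\label{thm:four}
Let $N=4$, $4\mid k$ and $q\ge2^{34}$. Put $B=|\operatorname{Im}G(\varphi)|$. Then $e\,(n-d_r(C))$ equals
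\[
\begin{cases}
q^{k-r}-1+(1-q^{-r})(q^{k/2}+2B), & 0\le r\le k/4,\\
q^{k-r}-1+(1-q^{-r})q^{k/2}+2B(q^{k/4-r}-q^{-k/4}), & k/4\le r\le k/2,\\
2(q^{k/4}-1)(q^{3k/4-r}+1), & k/2\le r\le 3k/4,\\
4(q^{k-r}-1), & 3k/4\le r\le k.
\end{cases}
\]
\end{theorem}

\begin{proof}
The formulas agree at the common endpoints. Let $F_d$ be the subfield of degree $k/d$. We have $\nu(F_1)=1$, $\nu(F_2)=2$, $\nu(F_4)=4$, and $\nu(F_3)=1$ if $3\mid k$. So $m=k/4$, which gives the last line. Also $q>16\Delta(4)^2$, so $\delta_j\le1/4$ for $j\ge k/4$.

For $k/4<j\le k/2$ we have $\mathcal S_j=\{F_2\}$ and $m(F_2)=k/4$. Theorem \ref{thm:general}(2) and Proposition \ref{prop:top} give
\[
2M_j=2M_j(F_2)=q^j-1+q^{k/4}-q^{j-k/4}.
\]
This is the third line. The restriction of $\varphi$ to $F_2$ is the quadratic character of $F_2$. Hence, for these $j$,
\begin{equation}\label{eq:quadmax}
\max_{H'\subseteq F_2,\ \dim H'=j}\Big(\pm\sum_{y\in H'}\varphi(y)\Big)=q^{k/4}-q^{j-k/4}
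\end{equation}
for either sign, since multiplication by a nonsquare of $F_2$ changes the sign of the sum.

For $r\le k/2$ we maximize $\Sigma(H)=\sum_{y\in H\setminus\{0\}}w(y)$ over $\dim H=r$ and apply \eqref{eq:dual}. By Lemma \ref{lem:quad} and $\varphi(-1)=1$,
\[
w(y)=-\sqrt Q\,\varphi^2(y)+2\operatorname{Re}\big(G(\varphi)\overline\varphi(y)\big).
\]
So $w\le\sqrt Q$ on the squares, and $w$ takes the values $\sqrt Q\pm2B$ on the two cosets of $D$ that consist of nonsquares. For $r\le k/4$, a subspace of a coset of $F_4$ has $\Sigma(H)=(q^r-1)(\sqrt Q+2B)$, which is the largest possible. This gives the first line.

Let $k/4<r\le k/2$. If $F_H\ne F_2$, then $\nu(F_H)=1$, and \eqref{eq:dich} gives $\Sigma(H)\le\frac34q^r\sqrt Q<(q^r-1)\sqrt Q$. Otherwise $H=aH'$ with $H'\subseteq F_2$. If $a$ is a square, then $H$ consists of squares and $\Sigma(H)\le(q^r-1)\sqrt Q$. If $a$ is a nonsquare, then
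\[
\Sigma(H)=(q^r-1)\sqrt Q\pm2B\sum_{y\in H'}\varphi(y),
\]
with a sign that depends only on $a$. By \eqref{eq:quadmax} the maximum of $\Sigma(H)$ is $(q^r-1)\sqrt Q+2B(q^{k/4}-q^{r-k/4})$. This gives the second line.
\end{proof}

\begin{remark}
If $p\equiv3\pmod4$, then $B=0$. If $p\equiv1\pmod 4$ and $p=a^2+b^2$, then the Davenport--Hasse relation and the value of the quartic Jacobi sum \cite{BEW} give $B=Q^{1/4}\,|\operatorname{Im}(a+b\sqrt{-1})^{lk/2}|$.
\end{remark}

\noindent (II) The semiprimitive case

\medskip
From now on $N\ge3$, $t$ is the least positive integer with $p^t\equiv-1\pmod N$, and $lk=2ts$. Then $\Phi_j(F)$ and $m(F)$ are defined for every subfield with $\deg F>m$. The weights $d_{k-j}(C)$ with $j\le m$ are given by Corollary \ref{cor:range}.

\begin{theorem}\label{thm:semi}
Let $C$ be semiprimitive, $q\ge N^2\Delta(k/m)^2$ and $m<j\le k$. Then
\[
d_{k-j}(C)\ge n-\frac Ne\max_{F\in\mathcal S_j}\Phi_j(F).
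\]
Equality holds if and only if the maximum is attained by a field $F$ with $\deg F-j\le m(F)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:general}(2) with Proposition \ref{prop:top}.
\end{proof}

We now give two families in which equality holds for every $j$. Let $v_2$ be the $2$-adic valuation.

\begin{theorem}\label{thm:complete}
Let $C$ be semiprimitive and $q\ge N^2\Delta(N)^2$. Suppose that
\begin{itemize}
\item[(i)] $N$ is a power of $2$, or
\item[(ii)] $v_2(s)\le v_2(N)$ and $v_2(l)\le v_2(t)$.
\end{itemize}
Then the weight hierarchy of $C$ is
\[
d_{k-j}(C)=
\begin{cases}
n-\dfrac Ne\,(q^j-1), & 0\le j\le m,\\[8pt]
n-\dfrac Ne\,\max\limits_{F\in\mathcal S_j}\Phi_j(F), & m<j\le k.
\end{cases}
\]
\end{theorem}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] Every subfield $F$ of degree $K>m$ has even degree, and its subfield $F'$ of degree $K/2$ satisfies $\nu(F')>\nu(F)$.
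\end{itemize}
Note that $\nu(F)<N$, and that for even $K$
\begin{equation}\label{eq:half}
\nu(F')/\nu(F)=\big(N/\nu(F),\,q^{K/2}+1\big).
\end{equation}

Assume (i). If $K$ were odd, then $(q^K-1)/(q-1)$ would be odd, and $N$ would divide $(Q-1)/(q^K-1)$. This contradicts $\nu(F)<N$. So $K$ is even, and the right side of \eqref{eq:half} is even.

Assume (ii), and put $u=v_2(s)$. From $lk=2ts$ we get $2^{u+1}\mid k$. The subfield of degree $k/2^{u+1}$ has order $p^{ts'}$, where $s'$ is the odd part of $s$. As $N\mid p^{ts'}+1$, this subfield has $\nu=N$. Hence $m\ge k/2^{u+1}$, so $K=k/d$ with $d<2^{u+1}$, and $K$ is even. If $d=2^u$, then $\nu(F')=N>\nu(F)$. Otherwise $v_2(d)<u\le v_2(N)$. Then $N$ is even, $q$ is odd and $q^K\equiv1\pmod4$, so that
\[
v_2\big((Q-1)/(q^K-1)\big)=v_2(d)<v_2(N).
\]
Thus the right side of \eqref{eq:half} is even. This proves $(*)$.

Start from $\F_Q$ and halve the degree until it is at most $m$. By $(*)$, each step at least doubles $\nu$. So $k/m\le N$, and Theorem \ref{thm:semi} applies. Let $j>m$, and let $F\in\mathcal S_j$ have degree $K$. Since $\nu(F')>\nu_j$, we have $K/2<j$. Moreover $m(F)=K/2$. In case (b) this follows from $(*)$, and in case (a) it follows from \eqref{eq:half}, which gives $\nu(F')=N$. So $K-j\le m(F)$, and equality holds in Theorem \ref{thm:semi}.
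\end{proof}

The condition $v_2(l)\le v_2(t)$ is the hypothesis $c\ge a$ of \cite[Corollary 4.4]{YLFL}, which is the case of (ii) with $s$ and $N$ odd. In that case $m=k/2$, and no condition on $q$ is needed. For example, (ii) also covers $N=6$, $q=p\equiv5\pmod6$ and every $k\equiv4\pmod 8$, once $p\ge36\Delta(6)^2$. In case (i) the maximum can be removed.

\begin{corollary}\label{cor:two}
Let $C$ be semiprimitive, $N$ a power of $2$ and $q\ge N^2\Delta(N)^2$. Then $m=k/2^u$ for some $u\ge1$. For $0\le i<u$ and $k/2^{i+1}<j\le k/2^i$,
\[
d_{k-j}(C)=n-\frac{2^i}e\Big(q^j-1+\varepsilon_i\big(q^{k/2^{i+1}}-q^{j-k/2^{i+1}}\big)\Big),
\]
where $\varepsilon_i=1$ for $i<u-1$ and $\varepsilon_{u-1}=N/2^{u-1}-1$.
\end{corollary}

\begin{proof}
The value of $\nu$ on the subfield of degree $k/d$ depends only on $v_2(d)$. So $m=k/2^u$. For $i<u$, the number $(Q-1)/(q^{k/2^i}-1)$ is a product of $i$ factors congruent to $2$ modulo $4$. Hence the subfield of degree $k/2^i$ has $\nu=2^i$, and it is the only member of $\mathcal S_j$. By \eqref{eq:half} it falls under case (a) exactly when $i=u-1$.
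\end{proof}

It is natural to hope that these formulas hold for every $q$. They do not.

\begin{example}\label{ex}
Let $q=3$, $k=8$ and $e=4$. Then $n=1640$, $N=4$, and $C$ is semiprimitive. Theorem \ref{thm:four} and Corollary \ref{cor:two} would both give $M_3=16$ and $d_5(C)=1624$. Put
\[
H_1=\{v\in\overline{\F}_3: v^9+v^3-v=0\}.
\]
Since $X^2+X-1$ divides $X^4+1$ over $\F_3$, every $v\in H_1$ satisfies $v^{81}=-v$. So $H_1$ is a $2$-dimensional subspace of $\F_{3^8}$, and $1\notin H_1$. For nonzero $v\in H_1$ we have
\[
(1+v)^{82}=(1+v)(1-v)=v^8,\qquad\text{hence}\qquad(1+v)^{1640}=v^{160}=1 .
\]
Thus the $3$-dimensional space $\F_3+H_1$ contains the $18$ elements $\pm(1+v)$, $v\in H_1$, and all of them lie in $D$. Therefore $M_3\ge18$ and $d_5(C)\le1622$.
\end{example}

\section{Conclusion}

Character sums over a $j$-dimensional subspace of $\F_{q^k}$ have cancellation, apart from the effect of subfields, as soon as $q$ is large in terms of $k/j$. This reduces the GHWs of irreducible cyclic codes to a problem in subfields. Over every sufficiently large alphabet, and for all admissible $k$, it gives the weight hierarchy for $N=4$ and for the semiprimitive codes of Theorem \ref{thm:complete}.

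Two questions remain open. First, our lower bounds on $q$ are large and have not been optimized, and the method does not reach small alphabets such as $q=2$. Example \ref{ex} shows that some condition is necessary, but the formulas may still hold for each fixed $q$ once $k$ is large. Second, when the equality in Theorem \ref{thm:semi} fails, and for intermediate $r$ in most non-semiprimitive cases, we obtain only the reduction to subfields and the estimates of Theorem \ref{thm:general}, and not the exact value of $d_r(C)$.

\begin{thebibliography}{99}
\bibitem{AY} S. Asgarli and C. H. Yip, Van Lint--MacWilliams' conjecture and maximum cliques in Cayley graphs over finite fields, arXiv:2106.01522.
\bibitem{BMW} L. D. Baumert, W. H. Mills and R. L. Ward, Uniform cyclotomy, J. Number Theory 14 (1982), 67--82.
\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, Gauss and Jacobi Sums, Wiley, 1998.
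\bibitem{CDO} D. Cohen, A. Dimca and P. Orlik, Nonresonance conditions for arrangements, Ann. Inst. Fourier 53 (2003), 1883--1896.
\bibitem{Del} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem{SGA7} A. Grothendieck, P. Deligne and N. Katz, Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7), Lecture Notes in Math. 288 and 340, Springer, 1972--1973.
\bibitem{HK} T. Helleseth and P. V. Kumar, On the weight hierarchy of the semiprimitive codes, Discrete Math. 152 (1996), 185--190.
\bibitem{Ill81} L. Illusie, Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne), Ast\'erisque 82--83 (1981), 161--172.
\bibitem{Ill94} L. Illusie, Autour du th\'eor\`eme de monodromie locale, Ast\'erisque 223 (1994), 9--57.
\bibitem{Katz89} N. M. Katz, An estimate for character sums, J. Amer. Math. Soc. 2 (1989), 197--200.
\bibitem{Katz93} N. M. Katz, Affine cohomological transforms, perversity, and monodromy, J. Amer. Math. Soc. 6 (1993), 149--222.
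\bibitem{Katz01} N. M. Katz, Sums of Betti numbers in arbitrary characteristic, Finite Fields Appl. 7 (2001), 29--44.
\bibitem{Li} F. Li, A class of cyclotomic linear codes and their generalized Hamming weights, arXiv:1708.04415.
\bibitem{Ma} Z. Y. Ma, Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$, arXiv:2606.26440.
\bibitem{OT} P. Orlik and H. Terao, Arrangements of Hyperplanes, Springer, 1992.
\bibitem{Reis} L. Reis, Character sums over affine spaces and applications, arXiv:2007.04859.
\bibitem{Sawin} W. Sawin, Square-root cancellation for sums of factorization functions over short intervals in function fields, Duke Math. J. 170 (2021), 997--1026.
\bibitem{vdV} M. van der Vlugt, On the weight hierarchy of irreducible cyclic codes, J. Combin. Theory Ser. A 71 (1995), 159--167.
\bibitem{Wei} V. K. Wei, Generalized Hamming weights for linear codes, IEEE Trans. Inform. Theory 37 (1991), 1412--1418.
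\bibitem{YLFL} M. Yang, J. Li, K. Feng and D. Lin, Generalized Hamming weights of irreducible cyclic codes, IEEE Trans. Inform. Theory 61 (2015), 4905--4913. Numbering as in arXiv:1410.2702.
\end{thebibliography}

\end{document}
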